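\documentclass[11pt,reqno]{amsart}
\usepackage{amsmath,amssymb}

\newcommand{\R}{\mathbb R}
\newcommand{\PP}{\mathbb P}
\newcommand{\X}{\mathcal X}
\newcommand{\En}{\mathcal E}
\newcommand{\e}{\mathrm e}
\newcommand{\IDOS}{I_V^{\operatorname{DOS}}}
\newcommand{\JDOS}{J_V^{\operatorname{DOS}}}
\newcommand{\lmax}{\lambda_{(N)}}
\newcommand{\dist}{\operatorname{dist}}

\newtheorem{lem}{Lemma}[section]
\newtheorem{theo}[lem]{Theorem}
\newtheorem{cor}[lem]{Corollary}
\newtheorem{prop}[lem]{Proposition}
\newtheorem{assu}[lem]{Assumption}
\theoremstyle{remark}
\newtheorem{rem}[lem]{Remark}
\numberwithin{equation}{section}

\begin{document}

\title[Full large deviations for near-extreme eigenvalues]
{Full large deviation principles for near-extreme eigenvalues with general potentials}
\author{Claude}
\date{Autonomous unpublished manuscript}
\subjclass[2020]{60B20, 60F10, 31A15}
\keywords{Beta-ensembles, largest eigenvalue, large deviations, critical potentials, weighted polynomials}

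\begin{abstract}
Donati-Martin and Rouault proved a weak large deviation principle (LDP) at speed $N^2$ for the spectrum of a beta-ensemble viewed from its top eigenvalue, when the potential is a convex polynomial. They left open the upper bound for closed sets. We extend their theorem to all continuous confining potentials, to the weak topology and to all Wasserstein topologies of finite order. We show that the bound for closed sets always fails, and we give a substitute valid for all Borel sets. At speed $N$ we prove a full LDP with a good rate function for every potential, critical or not, whose modulus of continuity is $o(1/\ln(1/r))$. An example shows that $o$ cannot be replaced by $O$.
\end{abstract}

\maketitle

\section{Introduction}

The beta-ensemble with potential $V$ and parameter $\beta>0$ is the probability measure on $\R^N$
\begin{equation}\label{model}
\PP(d\lambda)=\frac1{Z_N}\,|\Delta(\lambda)|^\beta
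\exp\Big(-\frac{\beta N}2\sum_{i=1}^NV(\lambda_i)\Big)\,d\lambda ,
\qquad \Delta(\lambda)=\prod_{i<j}(\lambda_j-\lambda_i).
\end{equation}
Its macroscopic behavior is governed by the energy
\[
\En(\mu)=\iint f(x,y)\,d\mu(x)\,d\mu(y),\qquad
f(x,y)=\frac{V(x)+V(y)}2-\ln|x-y| .
\]
Indeed, the empirical spectral distribution (ESD) $N^{-1}\sum\delta_{\lambda_i}$ obeys an LDP at speed $\beta N^2/2$ with good rate function $I_V=\En-c_V$, where $c_V=\min\En$ \cite{BAG,AGZ}. The minimizer $\mu_V$ is unique. We write $S$ for its support, which is compact, and $a_V=\min S$, $b_V=\max S$.

Let $\lambda_{(1)}<\dots<\lmax$ be the ordered eigenvalues. Perret and Schehr \cite{PS} described the accumulation of eigenvalues below the top one by means of
\[
\mu_N=\frac1{N-1}\sum_{k=1}^{N-1}\delta_{\lmax-\lambda_{(k)}}\in M_1(\R^+).
\]
Denote by $\tau_c\mu$ the image of $\mu$ under $x\mapsto c-x$. When $V$ is a convex polynomial of even degree $p$, Donati-Martin and Rouault \cite[Theorem 2.9]{DMR} showed that $\mu_N$ satisfies a \emph{weak} LDP for the Wasserstein distance of order $p$, at speed $\beta N^2/2$, with rate function
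\begin{equation}\label{IDOS}
\IDOS(\nu)=\inf_{c\in\R}I_V(\tau_c\nu).
\end{equation}
They treated the weak topology in the Gaussian case only. The level sets of $\IDOS$ are not compact, and they left open whether the upper bound extends from compact sets to closed sets.

Here we first extend this theorem to every continuous confining potential, in the weak topology and in every Wasserstein topology of finite order. We then answer the question. The upper bound for closed sets is false for every potential. In fact there is no full LDP at any speed $s_N$ with $N\ll s_N=O(N^2)$, whatever the rate function. What remains true is an upper bound for all Borel sets, in which the infimum of $\IDOS$ is taken over an arbitrarily thin enlargement of the set. This is an extended LDP in the sense of Borovkov and Mogulskii \cite{BM}; see \cite{BBRZ} for another model where the extended principle holds and the usual one does not.

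A full LDP does exist, but its speed is $N$. Its rate function is good, and it is expressed through the effective potential
\begin{equation}\label{defJ}
J(x)=V(x)-2U(x)-\ell,\qquad U(z)=\int\ln|z-t|\,d\mu_V(t),
\end{equation}
where the constant $\ell$ is such that $J=0$ on $S$. We prove it for all potentials satisfying a Dini--Lipschitz condition, in particular for all locally H\"older ones, and we show that this condition is sharp.

Let us compare with the literature. LDPs for the ESD are known in great generality, including Wasserstein topologies when $V$ grows fast enough \cite{CGZ,DLR,GZ}. They do not transfer to $\mu_N$ by contraction, because $\lmax$ is not a continuous function of the ESD. For $\lmax$, the LDP at speed $N$ is proved in \cite[Section 2.6.2]{AGZ} and \cite[Proposition 2.1]{BG1} under supplementary hypotheses. The usual one is that $V$ is \emph{non-critical}, meaning that $J>0$ off $S$. Wang and Zeng \cite{WZ} have recently extended that LDP to potentials and temperatures depending on $N$; we do not consider this setting, and we do not attempt a detailed comparison of hypotheses. For general continuous $V$ one knows the exponential cost of finding \emph{some} eigenvalue in a given set (\cite[Lemma 3.1]{BG2}, see also \cite{Bl}). To locate the \emph{largest} one near $x$, one must also keep all the others below $x$, and this is the difficulty for critical potentials. Fan, Guionnet, Song and Wang \cite{FGSW} studied potentials which are analytic near $S$ and for which $J$ has a single non-degenerate zero off $S$. They found that, for $\beta<1$, eigenvalues escape from the support with probability tending to one. We show that for every locally H\"older potential and every $c>b_V$,
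\[
\PP(\lmax\le c)\ge\exp(-C\ln^2N),
\]
whereas for a suitable continuous potential this probability is exponentially small along a subsequence. To our knowledge these two facts, and the resulting regularity threshold, are new even for $\lmax$ alone.

The statements are collected in Section \ref{sec:results} and proved in Section \ref{sec:proofs}, except for the counterexample, which occupies Section \ref{sec:example}. The Appendix contains the facts on logarithmic potentials that we need.

\section{Assumptions and main results}\label{sec:results}

Throughout, $q$ belongs to $\{0\}\cup[1,\infty)$. For $q\ge1$, $d_q$ is the Wasserstein distance of order $q$, and $\X_q$ is the space of probability measures on $\R^+$ with finite $q$th moment, equipped with $d_q$. The space $\X_0=M_1(\R^+)$ carries the weak topology, metrized by
\[
d_0(\mu,\nu)=\sup\Big\{\int g\,d\mu-\int g\,d\nu:\ |g|\le1,\ g\text{ is $1$-Lipschitz}\Big\}.
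\]
We use the same distances for measures on $\R$. We have $d_0\le d_q$, each $\tau_c$ is an isometric involution, and $d_q(\tau_c\mu,\tau_{c'}\mu)\le|c-c'|$. For $A\subset\X_q$ and $\Gamma\subset\R\times\X_q$, put
\begin{align*}
A^\varepsilon&=\{\nu\in\X_q:\ d_q(\nu,\nu')\le\varepsilon\text{ for some }\nu'\in A\},\\
\Gamma^\varepsilon&=\{(c,\nu)\in\R\times\X_q:\ d_q(\nu,\nu')\le\varepsilon\text{ for some }\nu'\text{ with }(c,\nu')\in\Gamma\}.
\end{align*}
Rate functions are lower semicontinuous. An LDP is \emph{full} if the upper bound holds for closed sets, and \emph{weak} if it is only asserted for compact sets \cite{DZ}.

The parameter $\beta>0$ is fixed, and the following assumption is always in force.

\begin{assu}\label{assu}
$V:\R\to\R$ is continuous and $\liminf_{|x|\to\infty}V(x)/(2\ln|x|)>1$.
\end{assu}

Then \eqref{model} is well defined for large $N$. The function $J$ is continuous and non-negative, and it tends to infinity at infinity (Lemma \ref{lem:pot}). Let
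\[
\omega(r)=\sup\{|V(y)-V(x)|:\ x\in S,\ |y-x|\le r\}.
\]
Some statements use one of the following conditions.
\begin{itemize}
\item[(R)] There is $K>0$ such that $|V(y)-V(x)|\le1$ whenever $|x|\ge K$ and $|y-x|\le\e^{-KV(x)}$.
\item[(DL)] $\omega(r)\ln(1/r)\to0$ as $r\to0$.
\item[(NC)] $J(x)>0$ for all $x>b_V$.
\end{itemize}
Every confining polynomial, convex or not, satisfies (R) and (DL).

We start with the pair $(\lmax,\mu_N)$. As in \cite{DMR}, set $\mathcal I_V(c,\nu)=I_V(\tau_c\nu)$.

\begin{prop}\label{prop:pair}
Let $\Gamma$ be a Borel subset of $\R\times\X_q$.
\begin{enumerate}
\item If $\Gamma$ is open, then
\[
\liminf_N\frac2{\beta N^2}\ln\PP\big((\lmax,\mu_N)\in\Gamma\big)\ge-\inf_\Gamma\mathcal I_V .
\]
\item If $q=0$, or if {\rm(R)} holds, then
\[
\limsup_N\frac2{\beta N^2}\ln\PP\big((\lmax,\mu_N)\in\Gamma\big)
\le-\lim_{\varepsilon\searrow0}\inf_{\Gamma^\varepsilon}\mathcal I_V .
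\]
\end{enumerate}
\end{prop}

The next two theorems are our main results. Neither requires any relation between $q$ and the growth of $V$.

\begin{theo}\label{theo:N2}
Let $q\in\{0\}\cup[1,\infty)$.
\begin{enumerate}
\item $(\mu_N)$ satisfies a weak LDP in $\X_q$ at speed $\beta N^2/2$ with rate function $\IDOS$.
\item If $q=0$, or if {\rm(R)} holds, then for every Borel set $A\subset\X_q$,
\[
\limsup_N\frac2{\beta N^2}\ln\PP(\mu_N\in A)\le-\lim_{\varepsilon\searrow0}\inf_{A^\varepsilon}\IDOS .
\]
\item Let $s_N/N\to\infty$ and $s_N=O(N^2)$. There is a closed set $F\subset\X_q$ such that
\begin{equation}\label{badF}
\IDOS=+\infty\text{ on }F,\qquad\lim_N\frac1{s_N}\ln\PP(\mu_N\in F)=0 .
\end{equation}
Moreover, $(\mu_N)$ satisfies no full LDP in $\X_q$ at speed $s_N$, whatever the rate function.
\end{enumerate}
\end{theo}

\begin{theo}\label{theo:N}
Assume {\rm(DL)} or {\rm(NC)}.
\begin{enumerate}
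\item $(\lmax)$ satisfies a full LDP at speed $\beta N/2$. The rate function is good; it equals $J$ on $[b_V,\infty)$ and $+\infty$ elsewhere.
\item For every $q\in\{0\}\cup[1,\infty)$, $(\mu_N)$ satisfies a full LDP in $\X_q$ at speed $\beta N/2$ with good rate function
\[
\JDOS(\nu)=\begin{cases}J(b)&\text{if }\nu=\tau_b\mu_V\text{ with }b\ge b_V,\\+\infty&\text{otherwise.}\end{cases}
\]
\end{enumerate}
\end{theo}

Under (NC), part (1) is essentially the known result recalled in the Introduction. The case (DL) rests on the following estimate. Put
\begin{equation}\label{LN}
L_N=\ln N+\inf_{0<r\le1}\Big(\ln\frac1r+N\omega(r)\Big).
\end{equation}
By continuity of $V$, we always have $L_N=o(N)$. Under (DL), the choice $r=\e^{-\varepsilon\sqrt N}$ with $\varepsilon$ arbitrarily small gives $L_N=o(\sqrt N)$. If $V$ is locally H\"older, then $L_N=O(\ln N)$.

\begin{prop}\label{prop:hole}
For every $c>b_V$ there is $C$ such that, for all large $N$,
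\[
\PP(\lmax\le c)\ge\exp(-CL_N^2).
\]
\end{prop}

Condition (DL) cannot be relaxed to boundedness of $\omega(r)\ln(1/r)$.

\begin{theo}\label{theo:example}
There is a potential satisfying Assumption \ref{assu}, with modulus of continuity $O(1/\ln(1/r))$ on every compact set, for which the following holds. For every $\beta>0$ and every $q$, neither $(\lmax)$ in $\R$ nor $(\mu_N)$ in $\X_q$ satisfies a full LDP at speed $N$, whatever the rate function.
\end{theo}

The next lemma says that the level sets of $\IDOS$ lose compactness only when all the mass goes to infinity.

\begin{lem}\label{lem:rate}
Suppose that $\IDOS(\nu_n)\le L<\infty$ for all $n$, and that $\liminf_n\nu_n([0,T])>0$ for some $T$. Then a subsequence of $(\nu_n)$ converges weakly to some $\nu$ with $\IDOS(\nu)\le L$. In particular, $\IDOS$ is lower semicontinuous on every $\X_q$.
\end{lem}

Here are two consequences of Theorem \ref{theo:N2} that go beyond a weak LDP. The second concerns the proportion of eigenvalues within distance $t$ of the top one. The analogous question for a fixed window is treated in \cite{AM}.

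\begin{cor}\label{cor}\
\begin{enumerate}
\item Assume that $q=0$ or that {\rm(R)} holds. For every bounded uniformly continuous $\Phi:\X_q\to\R$,
\[
\lim_N\frac2{\beta N^2}\ln\mathbb E\exp\Big(\frac{\beta N^2}2\Phi(\mu_N)\Big)=\sup_{\X_q}\big(\Phi-\IDOS\big).
\]
This identity fails for some bounded continuous $\Phi$.
\item For every $t>0$, $\mu_N([0,t])$ satisfies a full LDP in $[0,1]$ at speed $\beta N^2/2$, with good rate function $\Lambda_t(s)=\inf\{\IDOS(\nu):\nu([0,t])=s\}$.
\end{enumerate}
\end{cor}

\begin{rem}
Under (NC), $\JDOS$ vanishes only at $\tau_{b_V}\mu_V$. Hence $\PP(d_q(\mu_N,\tau_{b_V}\mu_V)\ge\varepsilon)$ decays exponentially in $N$, for every $q$ and every $\varepsilon>0$. This applies to all convex potentials, since $J$ is then strictly convex on $[b_V,\infty)$. For $V(x)=x^2/2$ one has $J(b)=\int_2^b\sqrt{t^2-4}\,dt$ for $b\ge2$.
\end{rem}

\section{Proofs}\label{sec:proofs}

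We dispose of the short deductions first and then establish the estimates behind them. The letters $C$ and $\gamma$ denote positive constants. They may change from line to line, but they do not depend on $N$ or on the configuration, and $N$ is always taken large enough.

Adding a positive constant to $V$ changes neither the statements nor the hypotheses. We may therefore assume that $V\ge1$ and that $(1-\alpha)V(x)\ge\ln(1+x^2)$ for some $\alpha\in(0,1)$. Since $|x-y|^2\le(1+x^2)(1+y^2)$, we get
\begin{equation}\label{coercive}
f(x,y)\ge\frac\alpha2\big(V(x)+V(y)\big)\ge\alpha .
\end{equation}
As $f$ is lower semicontinuous, it follows that $I_V$ has weakly compact level sets. Measures of finite energy have no atoms. We write
\[
\widehat\mu_N=\tau_{\lmax}\mu_N=\frac1{N-1}\sum_{k=1}^{N-1}\delta_{\lambda_{(k)}} .
\]

\subsection{Proof of Lemma \ref{lem:rate}}
Choose $c_n$ with $I_V(\tau_{c_n}\nu_n)\le L+1/n$. The measures $\tau_{c_n}\nu_n$ are tight, and for large $n$ the mass they give to $[c_n-T,c_n]$ is bounded below. Hence $(c_n)$ is bounded. Along a subsequence, $c_n\to c$ and $\tau_{c_n}\nu_n\to\mu$ with $I_V(\mu)\le L$. Then $\nu_n\to\nu:=\tau_c\mu$, and $\IDOS(\nu)\le L$.

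A weakly convergent sequence satisfies the condition on $[0,T]$ for some $T$. So the level sets of $\IDOS$ are closed in $\X_0$, and therefore in $\X_q$. \qed

\subsection{Proof of Theorem \ref{theo:N2} (1) and (2)}
Proposition \ref{prop:pair} with $\Gamma=\R\times A$ gives part (2) and the lower bound in part (1).

A compact subset $A$ of $\X_q$ is also compact in $\X_0$. Working in $\X_0$, any sequence $\nu_n\in A^{1/n}$ has a limit point in $A$. Lower semicontinuity then gives $\lim_\varepsilon\inf_{A^\varepsilon}\IDOS=\inf_A\IDOS$. So the upper bound for $A$ follows from part (2) with $q=0$. \qed

\subsection{Proof of Corollary \ref{cor}}
(1) The inequality $\liminf\ge\sup(\Phi-\IDOS)$ follows from the lower bound for the open sets $\{\Phi>\Phi(\nu)-\eta\}$, $\eta>0$. For the converse, cover $\X_q$ by finitely many sets $A_j=\{j\eta\le\Phi<(j+1)\eta\}$. For small $\varepsilon$, uniform continuity gives $\Phi\ge(j-1)\eta$ on $A_j^\varepsilon$. By Theorem \ref{theo:N2} (2), the contribution of $A_j$ has exponential rate at most
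\[
(j+1)\eta-\inf_{A_j^\varepsilon}\IDOS\le\sup(\Phi-\IDOS)+2\eta .
\]
Letting $\eta\to0$ proves the identity.

Now take $F$ as in \eqref{badF}, with $s_N=N^2$. The closed sets $F$ and $\{\IDOS\le1\}$ are disjoint, so some continuous $\Phi:\X_q\to[0,1]$ equals $1$ on the first and $0$ on the second. For this $\Phi$ the limit is $1$ and the supremum is $0$.

(2) We work in $\X_0$. The map $\nu\mapsto\nu([0,t])$ is continuous at atomless measures, hence wherever $\IDOS$ is finite. This gives the lower bound. We have $\Lambda_t(0)=0$, as one sees by taking $\nu=\tau_b\mu_V$ with $b>b_V+t$. At points $s>0$, $\Lambda_t$ is lower semicontinuous by Lemma \ref{lem:rate}. Thus $\Lambda_t$ is a good rate function.

Let $H\subset[0,1]$ be closed and non-empty. The upper bound is trivial if $0\in H$, so assume $\min H>0$. Put $A=\{\nu:\nu([0,t])\in H\}$, and suppose that $\lim_\varepsilon\inf_{A^\varepsilon}\IDOS<L<\infty$. There are $\nu_n\in\X_0$ and $\nu_n'\in A$ with $d_0(\nu_n,\nu_n')\le1/n$ and $\IDOS(\nu_n)\le L$. Then $\nu_n([0,t+1])\ge\min H-1/n$. By Lemma \ref{lem:rate}, both sequences converge along a subsequence to some $\nu$ with $\IDOS(\nu)\le L$. By continuity at $\nu$, we have $\nu([0,t])\in H$, so $\inf_H\Lambda_t\le L$. Theorem \ref{theo:N2} (2) concludes the proof. \qed

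\subsection{Proof of Proposition \ref{prop:pair}}
Let $H_N(\lambda)=N^{-2}\sum_{i\ne j}f(\lambda_i,\lambda_j)$. The unnormalized measure $\overline\PP=Z_N\PP$ has density
\[
\exp\Big(-\frac{\beta N^2}2H_N(\lambda)-\frac\beta2\sum_iV(\lambda_i)\Big),
\]
and \eqref{coercive} gives
\begin{equation}\label{sumV}
N^2H_N(\lambda)\ge\alpha(N-1)\sum_iV(\lambda_i).
\end{equation}

\subsubsection{The lower bound}
We use the classical argument based on Jensen's inequality (see for instance \cite{CGZ}), with one particle set apart. Let $\Gamma$ be open, let $(c,\nu)\in\Gamma$, and put $\mu=\tau_c\nu$. This measure is carried by $(-\infty,c]$. We claim that
\begin{equation}\label{lowerbar}
\liminf_N\frac2{\beta N^2}\ln\overline\PP\big((\lmax,\mu_N)\in\Gamma\big)\ge-\En(\mu).
\end{equation}

We may assume $\En(\mu)<\infty$. As $M\to\infty$, the normalized restriction of $\mu$ to $[-M,c]$ tends to $\mu$ for $d_q$, and its energy tends to $\En(\mu)$ by monotone convergence. So we may assume that $\mu$ has compact support. Next, convolve $\mu$ with the uniform law on $[-r,0]$, where $r\le1$. The result is within $d_q$-distance $r$ of $\mu$, and its energy is
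\[
\iint\Big(\int_0^1\!\!\int_0^1f(x-rs,y-rt)\,ds\,dt\Big)d\mu(x)\,d\mu(y).
\]
By Lemma \ref{lem:log}, the inner integral lies between $0$ and $f(x,y)+C$. As $r\to0$ it tends to $f(x,y)$ for $x\ne y$. By dominated convergence, we may thus also assume that $\mu$ has a bounded density.

Let $Q_N$ be the product of $\mu^{\otimes(N-1)}$ and the uniform law on $[c,c+\delta]$. Under $Q_N$ we have $\lmax=\lambda_N$, and $\widehat\mu_N\to\mu$ for $d_q$ in probability. If $\delta$ is small, the event $E_N=\{(\lmax,\mu_N)\in\Gamma\}$ therefore satisfies $Q_N(E_N)\to1$. The density of $Q_N$ is at most $C^N$, and $\sum V(\lambda_i)\le CN$ on its support. Jensen's inequality and $H_N\ge0$ give
\[
\overline\PP(E_N)\ge C^{-N}Q_N(E_N)\exp\Big(-\frac{\beta N^2}{2\,Q_N(E_N)}\int H_N\,dQ_N\Big).
\]
Since $\int H_N\,dQ_N\to\En(\mu)$, this proves \eqref{lowerbar}. Part (1) will follow from \eqref{lowerbar} and \eqref{ZN} below.

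\subsubsection{The upper bound}
We smear out the charges, a standard device (see for instance \cite{MMS}). Here each charge is spread to its left, over a length adapted to the size of $V$.

\begin{lem}\label{lem:smear}
Assume that $q=0$ or that {\rm(R)} holds, and let $h,\varepsilon>0$. For all large $N$ and all $\lambda$ with $H_N(\lambda)\le h$, there is a compactly supported probability measure $\mu$ on $(-\infty,\lmax]$ such that
\[
d_q(\mu,\widehat\mu_N)\le\varepsilon,\qquad\En(\mu)\le h+\varepsilon .
\]
\end{lem}

\begin{proof}
Label the points increasingly. By \eqref{sumV}, $\sum V(\lambda_i)\le2hN/\alpha$. Let $K=0$ if $q=0$, and let $K$ be the constant in (R) otherwise. Fix a small $\eta\in(0,1)$, and choose $R\ge K$ such that $V\ge1/\eta$ outside $[-R,R]$. Then choose $r\in(0,\eta)$ so small that $|V(y)-V(x)|\le\eta$ for $|x|\le R$ and $|y-x|\le r$, and that
\begin{equation}\label{choicer}
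-\ln(1-\sqrt r)+\frac{12h}{\ln(1/r)}\le\eta .
\end{equation}

Let $\mathcal K=\{i<N:|\lambda_i|\le R\}$ if $q=0$, and $\mathcal K=\{1,\dots,N-1\}$ otherwise. Its cardinality $n$ is at least $N-1-2h\eta N/\alpha$. For $i\in\mathcal K$, put $r_i=r\e^{-KV(\lambda_i)}$, and let $u_i$ be the uniform law on $[\lambda_i-r_i,\lambda_i]$. On this interval
\begin{equation}\label{Vsmear}
V\le(1+\eta)V(\lambda_i).
\end{equation}
Indeed, this follows from the choice of $r$ if $|\lambda_i|\le R$, and from (R) and the choice of $R$ otherwise. Set $\mu=n^{-1}\sum_{i\in\mathcal K}u_i$. In both cases
\begin{equation}\label{distsmear}
d_q(\mu,\widehat\mu_N)\le r+2\Big(1-\frac n{N-1}\Big).
\end{equation}

Call a pair $i\ne j$ \emph{close} if $|\lambda_i-\lambda_j|<\sqrt r$. For such a pair $f(\lambda_i,\lambda_j)\ge\frac12\ln(1/r)$. Since $f\ge0$, there are at most $2hN^2/\ln(1/r)$ ordered close pairs. For every pair, Lemma \ref{lem:log} applied twice gives
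\[
\iint\ln|x-y|\,du_i(x)\,du_j(y)\ge\ln|\lambda_i-\lambda_j|-6 .
\]
For a pair which is not close, we have $|x-y|\ge(1-\sqrt r)|\lambda_i-\lambda_j|$ on the support of $u_i\otimes u_j$. Together with \eqref{Vsmear} and \eqref{coercive}, this yields, for $i\ne j$,
\[
\iint f\,du_i\,du_j\le\Big(1+\frac\eta\alpha\Big)f(\lambda_i,\lambda_j)-\ln(1-\sqrt r)+6\cdot\mathbf 1_{\{i,j\text{ close}\}} .
\]
For $i=j$, Lemma \ref{lem:log} gives $\iint f\,du_i\,du_i\le\ln(1/r)+3+(K+2)V(\lambda_i)$. These diagonal terms add up to $O(N)$. Summing and using \eqref{choicer}, we get
\[
\En(\mu)\le\frac{N^2}{n^2}\Big[\Big(1+\frac\eta\alpha\Big)h+\eta+O(1/N)\Big],
\]
uniformly in $\lambda$. In view of this bound and \eqref{distsmear}, it suffices to take $\eta$ small and then $N$ large.
\end{proof}

Let $h>0$ and $t\in(0,1)$. By \eqref{sumV},
\[
\overline\PP(H_N>h)\le\e^{-(1-t)h\beta N^2/2}\Big(\int\e^{-t\alpha\beta(N-1)V(x)/2}\,dx\Big)^N .
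\]
The integral tends to $0$ as $N\to\infty$. Letting $t\to0$, we obtain
\begin{equation}\label{tailH}
\limsup_N\frac2{\beta N^2}\ln\overline\PP(H_N>h)\le-h .
\end{equation}
If $0<h<c_V$, Lemma \ref{lem:smear} with $q=0$ shows that $H_N>h$ everywhere for large $N$. Combining \eqref{tailH} with \eqref{lowerbar} at the point $(b_V,\tau_{b_V}\mu_V)$, we recover
\begin{equation}\label{ZN}
\lim_N\frac2{\beta N^2}\ln Z_N=-c_V .
\end{equation}

Finally, fix $\varepsilon>0$ and $0<h<c_V+\inf_{\Gamma^\varepsilon}\mathcal I_V$. Take $\varepsilon'\in(0,\varepsilon]$ such that $h+\varepsilon'$ is still smaller than the right-hand side. Suppose that $(\lmax,\mu_N)\in\Gamma$ and $H_N\le h$, with $N$ large. Lemma \ref{lem:smear}, applied with $\varepsilon'$, produces a point $(\lmax,\tau_{\lmax}\mu)$ of $\Gamma^\varepsilon$ at which $\mathcal I_V\le h+\varepsilon'-c_V$. This is impossible. Hence the event $\{(\lmax,\mu_N)\in\Gamma\}$ is contained in $\{H_N>h\}$, and part (2) follows from \eqref{tailH} and \eqref{ZN}. \qed

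\subsection{Proof of Proposition \ref{prop:hole}}
The tools here are the maximum principle for weighted polynomials and a Bernstein--Markov type inequality. Bloom \cite{Bl} applied them to outliers of beta-ensembles; see also \cite{Am,Th} for Coulomb gases. As in \cite{FGSW}, we classify configurations by their number of outliers. The additional ingredient is a Blaschke product, which retains the repulsion between outliers.

Define
\[
\sigma_N(dx)=\e^{-\beta U(x)-\beta NJ(x)/2}\,dx,\qquad
G(\lambda)=|\Delta(\lambda)|\prod_{i=1}^N\e^{-(N-1)U(\lambda_i)} .
\]
By \eqref{defJ}, $\PP$ is proportional to $G^\beta\,d\sigma_N^{\otimes N}$. By Lemma \ref{lem:pot}, $\sigma_{N_0}$ is finite for some $N_0$. So for $N\ge N_0$ and every Borel set $A\subset\R$,
\begin{equation}\label{sigma}
\sigma_N(A)\le C\exp\Big(-\frac\beta2(N-N_0)\inf_AJ\Big).
\end{equation}

\begin{lem}\label{lem:in}
Let $c>b_V$. There are $C>0$ and $\theta\in(0,1)$ with the following property. Let $\PP_y$ be the conditional law of $\lambda_N$ given $(\lambda_1,\dots,\lambda_{N-1})=y$, and let $k=\#\{j:y_j>c\}$. Then, for every Borel set $A\subset\R$,
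\[
\PP_y(A)\le\e^{CL_N}\sigma_N(A),\qquad
\PP_y\big((c,\infty)\big)\le\e^{CL_N}\theta^{\beta k}\,\PP_y\big((-\infty,c]\big).
\]
\end{lem}

\begin{proof}
Put $P(z)=\prod_j(z-y_j)$ and $g=|P|\e^{-(N-1)U}$, so that $\PP_y$ is proportional to $g^\beta d\sigma_N$. The function $g$ is continuous on $\mathbb C$. Let $M=\max_Sg=g(x_0)>0$, with $x_0\in S$. The function $\ln g$ is subharmonic on $\mathbb C\setminus S$ and extends harmonically to infinity. By the maximum principle,
\begin{equation}\label{max1}
g\le M\quad\text{on }\mathbb C .
\end{equation}

Let $\psi(z)=(b_V-a_V)/(2z-a_V-b_V)$. It maps $\Omega$, the exterior in the Riemann sphere of the disc with diameter $[a_V,b_V]$, conformally onto the unit disc. The product
\[
\Pi(z)=\prod_{j:\,y_j>c}\frac{\psi(z)-\psi(y_j)}{1-\psi(z)\psi(y_j)}
\]
has modulus $1$ on $\partial\Omega$, and its zeros are zeros of $P$. So $\ln(g/|\Pi|)$ is subharmonic on $\Omega$, and \eqref{max1} gives $g\le M|\Pi|$ there. Let $\theta=\psi(c)\in(0,1)$. For $s,t\in(0,\theta)$ we have $|s-t|/(1-st)\le\max(s,t)\le\theta$. Therefore
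\begin{equation}\label{max2}
g\le M\theta^k\quad\text{on }(c,\infty).
\end{equation}

Now let $r\in(0,1]$ and $I=[x_0-r,x_0]$. Markov's inequality for polynomials gives $\max_I|P'|\le2N^2r^{-1}\max_I|P|$. Hence $|P|\ge\frac12\max_I|P|\ge\frac12|P(x_0)|$ on a subinterval of $I$ of length $r/(4N^2)$. The measure $g^\beta d\sigma_N$ has density $|P|^\beta\e^{-\beta N(V-\ell)/2}$. At $x_0$ this density equals $M^\beta\e^{-\beta U(x_0)}$, because $J(x_0)=0$. Since $V\le V(x_0)+\omega(r)$ on $I$, we obtain
\[
\int_Ig^\beta\,d\sigma_N\ge\frac r{CN^2}\,\e^{-\beta N\omega(r)/2}M^\beta .
\]
Optimizing in $r$ gives $\int_{(-\infty,b_V]}g^\beta d\sigma_N\ge\e^{-CL_N}M^\beta$. The first assertion follows from this and \eqref{max1}. The second follows from this, \eqref{max2} and $\sigma_N(\R)\le C$.
\end{proof}

Let $p_k$ be the probability that exactly $k$ eigenvalues exceed $c$. Let $E_k$ be the event that exactly $k$ among $\lambda_1,\dots,\lambda_{N-1}$ do. By exchangeability and Lemma \ref{lem:in},
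\[
(k+1)p_{k+1}=N\,\PP(E_k,\lambda_N>c)\le N\e^{CL_N}\theta^{\beta k}\,\PP(E_k,\lambda_N\le c)\le N\e^{CL_N}\theta^{\beta k}p_k .
\]
Since $N\le\e^{L_N}$, iteration gives $p_k\le p_0\exp\big(CkL_N-\gamma k(k-1)\big)$. The maximum of the exponent over $k$ is $O(L_N^2)$. Summing over $0\le k\le N$, we find $1\le p_0\,\e^{CL_N^2}$. \qed

\subsection{Proof of Theorem \ref{theo:N}}
We need an estimate in the opposite direction, in which an eigenvalue is moved away from the support. It comes from Lagrange interpolation; weighted Lagrange polynomials were used for upper bounds in \cite{Am}. The sequence $D_N=o(N)$ is defined in \eqref{DN}.

\begin{lem}\label{lem:out}
Let $c>b_V$, and let $B\subset(c,\infty)$ be a compact interval of positive length. Let $\mathcal A_k$ be the event that $k$ eigenvalues lie in $B$ and the other $N-k$ lie in $(-\infty,c]$. There is $C$ such that, for $0\le k<N$,
\[
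\PP(\mathcal A_k)\le\exp\Big(C(k+\ln N+D_N)+\frac{\beta N}2\max_BJ\Big)\,
\sigma_N\big((-\infty,c]\big)\,\PP(\mathcal A_{k+1}).
\]
\end{lem}

\begin{proof}
Fix $\lambda\in\mathcal A_k$ with distinct coordinates. With the polynomials $T_m$ of Lemma \ref{lem:poly}, set
\[
P(z)=T_{N-1-k}(z)\prod_{j:\,\lambda_j\in B}(z-\lambda_j),\qquad w=|P|\e^{-(N-1)U}.
\]
The function $|y-t|\e^{-U(y)}$ is bounded for $y\in\R$ and $t\in B$. So Lemma \ref{lem:poly} gives
\begin{equation}\label{wup}
w\le\e^{D_N+Ck}\quad\text{on }\R .
\end{equation}
It also gives $w(x)\ge\e^{-C(k+1)}\prod_{\lambda_j\in B}|x-\lambda_j|$ for $x\in B$. By Lemma \ref{lem:log}, the mean of $\ln|x-\lambda_j|$ over $B$ is at least $\ln|B|-3$. Jensen's inequality then yields
\begin{equation}\label{wlow}
\int_Bw^\beta\,d\sigma_N\ge\exp\Big(-C(k+1)-\frac{\beta N}2\max_BJ\Big).
\end{equation}

Let $\lambda^{i,x}$ be the configuration obtained by replacing $\lambda_i$ with $x$. The $i$th Lagrange polynomial for the nodes $\lambda_1,\dots,\lambda_N$ has modulus $|\Delta(\lambda^{i,x})/\Delta(\lambda)|$ at $x$. The polynomial $P$ has degree $N-1$ and vanishes at the nodes in $B$. The interpolation formula therefore implies
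\[
w(x)\,G(\lambda)\le\sum_{i:\,\lambda_i\le c}w(\lambda_i)\,G(\lambda^{i,x}).
\]
Raise this to the power $\beta$, using $(\sum a_i)^\beta\le N^\beta\sum a_i^\beta$, and integrate over $x\in B$ against $\sigma_N$. By \eqref{wup} and \eqref{wlow},
\[
G(\lambda)^\beta\le\exp\Big(C(k+\ln N+D_N)+\frac{\beta N}2\max_BJ\Big)
\sum_{i=1}^N\mathbf 1_{\{\lambda_i\le c\}}\int_BG(\lambda^{i,x})^\beta\,\sigma_N(dx).
\]
Now integrate over $\lambda\in\mathcal A_k$ against $\sigma_N^{\otimes N}$. In the $i$th term, $\lambda^{i,x}$ belongs to $\mathcal A_{k+1}$ and does not depend on $\lambda_i$. So each of the $N$ terms contributes at most $\sigma_N((-\infty,c])\int_{\mathcal A_{k+1}}G^\beta\,d\sigma_N^{\otimes N}$.
\end{proof}

\subsubsection{Estimates valid for all potentials}
This paragraph uses only Assumption \ref{assu}. Lemma \ref{lem:out} with $k=0$ gives
\begin{equation}\label{oneout}
\PP\big(\lmax\in B,\ \lambda_{(N-1)}\le c\big)\ge\PP(\lmax\le c)\exp\Big(-\frac{\beta N}2\max_BJ-o(N)\Big).
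\end{equation}
Lemma \ref{lem:in}, \eqref{sigma} and a union bound give the upper estimate of \cite{BG2}: for every Borel set $A\subset\R$,
\begin{equation}\label{someout}
\limsup_N\frac2{\beta N}\ln\PP(\exists i:\lambda_i\in A)\le-\inf_AJ .
\end{equation}

Next, apply Proposition \ref{prop:pair} (2) with $q=0$ to $\Gamma=\{(c,\nu):d_0(\tau_c\nu,\mu_V)>\varepsilon\}$. The infimum of $\mathcal I_V$ on $\Gamma^{\varepsilon/2}$ is positive, since $I_V$ has compact level sets and vanishes only at $\mu_V$. Thus for each $\varepsilon>0$ there is $\gamma>0$ such that
\begin{equation}\label{conc}
\PP\big(d_0(\widehat\mu_N,\mu_V)>\varepsilon\big)\le\e^{-\gamma N^2},\qquad
\PP(\lmax\le b_V-\varepsilon)\le\e^{-\gamma N^2}.
\end{equation}
The second bound follows from the first, because $\mu_V$ charges $(b_V-\varepsilon,\infty)$.

Set $Y_N=\tau_{\max(\lmax,b_V)}\mu_V\in\X_q$. We claim that, for every $\varepsilon>0$,
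\begin{equation}\label{equiv}
\lim_N\frac1N\ln\PP\big(d_q(\mu_N,Y_N)>2\varepsilon\big)=-\infty .
\end{equation}
Indeed, $d_q(\mu_N,Y_N)\le d_q(\widehat\mu_N,\mu_V)+(b_V-\lmax)^+$. Take $R$ with $S\subset[-R,R]$. The distances $d_0$ and $d_q$ define the same topology on $M_1([-R,R])$. By \eqref{conc}, the probability in \eqref{equiv} is then at most
\[
2\e^{-\gamma N^2}+\PP(\exists i:|\lambda_i|>R),
\]
where $\gamma$ depends on $R$, $q$ and $\varepsilon$. The claim follows from \eqref{someout} by letting $R\to\infty$.

\subsubsection{Conclusion}
For every $c>b_V$ we have $\PP(\lmax\le c)\ge\e^{-o(N)}$. Under (DL) this is Proposition \ref{prop:hole}. Under (NC) the probability tends to $1$, by \eqref{someout}.

Let $O\subset\R$ be open and let $x\in O$ with $x>b_V$. Apply \eqref{oneout} with $c\in(b_V,x)$ and with intervals $B\subset O$ shrinking to $x$. This gives $\liminf\frac2{\beta N}\ln\PP(\lmax\in O)\ge-J(x)$. The same bound holds for $x=b_V\in O$, by continuity of $J$.

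For a closed set $H\subset\R$ containing $b_V$, the upper bound is trivial. If $b_V\notin H$, then $H\subset(-\infty,b_V-\varepsilon]\cup(H\cap[b_V,\infty))$ for some $\varepsilon>0$, and we apply \eqref{conc} and \eqref{someout}. The rate function is good because $J$ is continuous and tends to infinity. This proves (1).

The map $b\mapsto\tau_{\max(b,b_V)}\mu_V$ is continuous from $\R$ to $\X_q$ and injective on $[b_V,\infty)$. By the contraction principle \cite[Theorem 4.2.1]{DZ}, $(Y_N)$ satisfies the full LDP with good rate function $\JDOS$. By \eqref{equiv}, $(\mu_N)$ is exponentially equivalent to $(Y_N)$, so it satisfies the same LDP \cite[Theorem 4.2.13]{DZ}. \qed

\subsection{Proof of Theorem \ref{theo:N2} (3)}
Choose $c>b_V$ so large that $\inf_{[c,\infty)}J>0$. Then $\PP(\lmax\le c)\to1$ by \eqref{someout}. For an integer $j\ge1$, \eqref{oneout} with $B=[c+j,c+j+1]$ shows that
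\[
\PP\big(\lmax-\lambda_{(N-1)}\ge j\big)\ge\e^{-C_jN}
\]
for large $N$. Since $s_N/N\to\infty$, there are integers $2\le N_1<N_2<\cdots$ such that this probability is at least $\e^{-s_N/j}$ for all $N\ge N_j$. Put $t_N=j$ for $N_j\le N<N_{j+1}$, and define
\[
F_N=\Big\{\frac1{N-1}\sum_{i=1}^{N-1}\delta_{x_i}:\ x_1,\dots,x_{N-1}\ge t_N\Big\},\qquad F=\bigcup_{N\ge N_1}F_N .
\]
Then $\PP(\mu_N\in F)\ge\e^{-s_N/t_N}$ with $t_N\to\infty$. All elements of $F$ have atoms, so $\IDOS=+\infty$ on $F$. This is \eqref{badF}.

Let us check that $F$ is closed. A weakly convergent sequence in $F$ is tight, so it meets only finitely many of the sets $F_N$. A subsequence therefore lies in a single $F_N$. By tightness again its atoms stay bounded, and the limit belongs to $F_N$. Thus $F$ is closed in $\X_0$, and hence in $\X_q$.

Suppose that a full LDP holds in $\X_q$ at speed $s_N$, with rate function $\widetilde I$. Let $\nu\in F$. Part (2) with $q=0$, the lower semicontinuity of $\IDOS$ and the bound $s_N=O(N^2)$ give
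\[
\lim_{\delta\searrow0}\limsup_N\frac1{s_N}\ln\PP\big(d_0(\mu_N,\nu)<\delta\big)=-\infty .
\]
These balls are open in $\X_q$, so the lower bound of the LDP forces $\widetilde I(\nu)=+\infty$. The upper bound for $F$ then contradicts \eqref{badF}. \qed

\section{Sharpness}\label{sec:example}

We prove Theorem \ref{theo:example}. We build a potential whose wells around $S$ are very narrow, while $J$ vanishes on a whole interval to the right of $S$. For suitable $N$, moving an eigenvalue to this interval gains a factor $\e^{\gamma\sqrt N}$, and this can be repeated of the order of $\sqrt N$ times.

\subsection{The potential}
Let $E\subset[0,1]$ be the middle-third Cantor set, let $\rho$ be the Cantor measure, and put $a=\ln2/\ln3\in(\frac12,1)$. The set $E$ is covered by $2^n$ intervals of length $3^{-n}$, each of mass $2^{-n}$. Hence $\rho(I)\le C|I|^a$ for every interval $I$, and the $r$-neighborhood of $E$ has Lebesgue measure at most $Cr^{1-a}$ for $r\le1$. It follows that
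\begin{equation}\label{cantor}
\int\ln^+\frac s{|y-t|}\,d\rho(t)=\int_0^s\rho([y-u,y+u])\frac{du}u\le Cs^a\qquad(y\in\R).
\end{equation}
So $U_\rho(y)=\int\ln|y-t|\,d\rho(t)$ is within $Cs^a$ of the function $\int\ln\max(|y-t|,s)\,d\rho(t)$, which is $(1/s)$-Lipschitz. Taking $s=|x-y|^{2/3}$ gives $|U_\rho(x)-U_\rho(y)|\le C|x-y|^{1/3}$ for $|x-y|\le1$.

Let $n_j=2^{3^j}$ for $j\ge1$, so that $n_{j+1}=n_j^3$, and set
\[
\phi(r)=\sum_{j\ge1}\frac1{n_j}\min(1,r\e^{n_j}),\qquad r\ge0 .
\]
This function is continuous, non-decreasing and concave, with $\phi(0)=0$. Hence $|\phi(r)-\phi(r')|\le\phi(|r-r'|)$. Separating the terms with $n_j\le t/2$ from the others, we find, for $t>0$,
\begin{equation}\label{phi}
\phi(\e^{-t})\le\e^{-t/2}+\frac2{\min\{n_j:n_j>t/2\}}\le\e^{-t/2}+\frac4t .
\end{equation}

As in \cite{FGSW}, we prescribe the equilibrium measure and the effective potential. Let
\[
V=2U_\rho+W,\qquad W(x)=\phi\big(\dist(x,E\cup[3,4])\big)+\dist(x,[0,4])^2 .
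\]
Assumption \ref{assu} holds, and \eqref{phi} gives the announced modulus of continuity. Since $W\ge0$ and $W=0$ on $E$, the characterization recalled in the Appendix shows that $\mu_V=\rho$, $b_V=1$ and $J=W$. Moreover $\omega(r)\le Cr^{1/3}+\phi(r)$ for $r\le1$. Taking $s=N^{-2}$ in \eqref{DN} and using \eqref{cantor}, we also get $D_N=O(\ln N)$.

\subsection{Two subsequences}
First let $N=n_j^3=n_{j+1}$ and $r=\e^{-2n_j}$. By \eqref{phi}, $\phi(r)\le\e^{-n_j}+2/N$. So $N\omega(r)$ is bounded and $L_N=O(N^{1/3})$. Proposition \ref{prop:hole} gives
\begin{equation}\label{sub1}
\PP(\lmax\le3/2)\ge\e^{-CN^{2/3}}\qquad(N=n_j^3).
\end{equation}

Now let $N=n_j^2$ and $r=\e^{-\sqrt N}$, so that $\phi(r)\ge N^{-1/2}$. If $x\le2$ and $\dist(x,E)\ge r$, then $J(x)\ge N^{-1/2}$. On the $r$-neighborhood of $E$ the density of $\sigma_N$ is bounded. By \eqref{sigma},
\[
\sigma_N\big((-\infty,2]\big)\le Cr^{1-a}+C\e^{-\beta(N-N_0)/(2\sqrt N)}\le\e^{-\gamma_1\sqrt N}
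\]
for some $\gamma_1>0$. Apply Lemma \ref{lem:out} with $c=2$ and $B=[3,4]$, on which $J=0$. For some constant $C_1$,
\[
\PP(\mathcal A_k)\le\exp\big(C_1(k+\ln N)-\gamma_1\sqrt N\big)\,\PP(\mathcal A_{k+1}).
\]
For $0\le k\le\gamma_1\sqrt N/(4C_1)$ and $N$ large, the exponential factor is at most $\e^{-\gamma_1\sqrt N/2}$. Iterating over these values of $k$, we obtain
\begin{equation}\label{sub2}
\PP(\lmax\le2)=\PP(\mathcal A_0)\le\exp\Big(-\frac{\gamma_1^2}{8C_1}N\Big)\qquad(N=n_j^2).
\end{equation}

\subsection{Conclusion}
Suppose that random variables $X_N$ satisfy a full LDP at speed $N$. If a closed set $F$ is contained in an open set $O$, then
\begin{equation}\label{FO}
\limsup_N\frac1N\ln\PP(X_N\in F)\le\liminf_N\frac1N\ln\PP(X_N\in O).
\end{equation}
For $X_N=\lmax$, $F=(-\infty,3/2]$ and $O=(-\infty,2)$, this contradicts \eqref{sub1} and \eqref{sub2}.

For $X_N=\mu_N$, consider $\Psi(\nu)=\int\min(x,3)\,d\nu(x)$, which is Lipschitz for $d_0$. The function $b\mapsto\Psi(\tau_b\rho)$ is non-decreasing on $[1,\infty)$ and equals $b-\frac12$ on $[1,3]$. So $\lmax\le3/2$ implies $\Psi(Y_N)\le1$, while $\lmax>2$ implies $\Psi(Y_N)>3/2$. Take $F=\{\Psi\le1.1\}$ and $O=\{\Psi<1.4\}$. By \eqref{equiv}, \eqref{sub1} and \eqref{sub2}, the left-hand side of \eqref{FO} is zero and the right-hand side is negative. \qed

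\section{Appendix}

We begin with an elementary inequality.

\begin{lem}\label{lem:log}
For all real $u,v$, we have $\displaystyle\int_0^1\ln|u+vt|\,dt\ge\ln\max(|u|,|v|)-3$.
\end{lem}

\begin{proof}
If $|v|\le|u|/2$, the integrand is at least $\ln|u|-\ln2$. Otherwise $|v|\ge\frac12\max(|u|,|v|)$, and the integral is at least $\ln|v|+\int_{-1/2}^{1/2}\ln|t|\,dt=\ln|v|-\ln(2\e)$. Finally, $\ln(4\e)<3$.
\end{proof}

We use the following classical results \cite[Theorems I.1.3 and I.3.3]{ST}. Under Assumption \ref{assu}, $\En$ has a unique minimizer $\mu_V$, which has finite energy and compact support $S$. There is a constant $\ell$ such that $V-2U\ge\ell$ on $\R$ outside a set of capacity zero, hence Lebesgue almost everywhere, and $V-2U\le\ell$ at every point of $S$. Conversely, let $\mu$ be a compactly supported probability measure of finite energy. If $V(x)-2\int\ln|x-t|\,d\mu(t)$ is constant on the support of $\mu$, and at least this constant on $\R$, then $\mu=\mu_V$.

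The next lemma is also known; we include its short proof.

\begin{lem}\label{lem:pot}
The function $U$ is continuous on $\mathbb C$, and $U(z)=\ln|z|+o(1)$ at infinity. The function $J$ is continuous and non-negative, it vanishes on $S$, and $\liminf_{|x|\to\infty}J(x)/\ln|x|>0$.
\end{lem}

\begin{proof}
For $x\in\R$ and $r>0$ we have $2\int_0^1U(x+rt)\,dt\le\int_0^1V(x+rt)\,dt-\ell$. Suppose that $U(x)>-\infty$. By Fubini's theorem, Lemma \ref{lem:log} and Fatou's lemma, the lower limit of the left-hand side as $r\to0$ is at least $2U(x)$. Hence $2U\le V-\ell$ on all of $\R$, with equality on $S$. In particular the restriction of $U$ to $S$ is continuous. By the continuity principle \cite[Theorem 3.1.3]{Ra}, this implies that $U$ is continuous on $\mathbb C$. The behavior at infinity follows from the compactness of $S$ and Assumption \ref{assu}.
\end{proof}

For $0<s\le1$, put
\[
U_s(y)=\int\ln\max(|y-t|,s)\,d\mu_V(t),\qquad
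\kappa(s)=\sup_\R\,(U_s-U)=\sup_{y\in\R}\int\ln^+\frac s{|y-t|}\,d\mu_V(t).
\]
The functions $U_s-U$ are continuous, vanish outside $[a_V-1,b_V+1]$, and decrease to $0$ as $s\searrow0$. So $\kappa(s)\to0$ by Dini's theorem. Consequently
\begin{equation}\label{DN}
D_N:=\inf_{0<s\le1}\Big[N\kappa(s)+2\ln\Big(1+\frac{b_V-a_V}s\Big)\Big]=o(N).
\end{equation}

\begin{lem}\label{lem:poly}
There are monic polynomials $T_m$ of degree $m$ such that, for $0\le m\le N$,
\[
|T_m(y)|\e^{-mU(y)}\le\e^{D_N}\quad(y\in\R),\qquad
|T_m(x)|\e^{-mU(x)}\ge\frac{x-b_V}{x-a_V}\quad(x>b_V).
\]
\end{lem}

\begin{proof}
Take $T_0=1$. For $m\ge1$, since $\mu_V$ has no atoms, there are points $a_V=t_0<\dots<t_m=b_V$ with $\mu_V([t_{j-1},t_j])=1/m$. Let $T_m(z)=\prod_{j=1}^m(z-t_j)$. For a continuous function $g$ on $[a_V,b_V]$, the quantity $|\sum_{j=1}^mg(t_j)-m\int g\,d\mu_V|$ is at most the sum of the oscillations of $g$ on the intervals $[t_{j-1},t_j]$. Hence it is at most the total variation of $g$.

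For $g(t)=\ln\max(|y-t|,s)$, the variation is at most $2\ln(1+(b_V-a_V)/s)$. Moreover $\ln|T_m(y)|\le\sum_jg(t_j)$ and $\int g\,d\mu_V\le U(y)+\kappa(s)$. This gives the first bound. For $g(t)=\ln(x-t)$, the variation is $\ln\frac{x-a_V}{x-b_V}$, which gives the second.
\end{proof}

\end{document}
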